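# Homogenization of periodic convolution-type operators by one change of unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Piatnitski and Zhizhina that diffusively rescaled periodic convolution-type operators converge, in the strong resolvent sense, to an elliptic operator with constant coefficients. On the periodicity cell we multiply the non-constant part of the unknown by $\varepsilon$. The singularly perturbed operators then converge in norm to an invertible operator, and the theorem follows from the continuity of inversion. Only a finite second moment of the kernel is used.

## 1. The theorem and its earlier proofs

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$. Let $\lambda,\mu$ be measurable functions on $\mathbb T$, bounded above and below by positive constants. Let $a\ge0$ be an even function on $\mathbb R^d$ with
$$0<\int(1+|z|^2)\,a(z)\,dz<\infty .$$
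For $\varepsilon>0$ define a bounded operator on $L^2(\mathbb R^d)$ by
$$L^\varepsilon u(x)=\frac1{\varepsilon^2}\,\lambda\Big(\frac x\varepsilon\Big)\int a(z)\,\mu\Big(\frac x\varepsilon+z\Big)\big(u(x+\varepsilon z)-u(x)\big)\,dz .$$
The cell problem of [1], for $\varkappa\in L^2(\mathbb T;\mathbb R^d)$, is
$$\int a(z)\mu(y+z)\big(z+\varkappa(y+z)-\varkappa(y)\big)\,dz=0\quad\text{for a.e. }y. \tag{1}$$
The effective matrix of [1] is defined by
$$\Theta^{jl}\int_{\mathbb T}\frac\mu\lambda\,dy=\int_{\mathbb T}\int a(z)\mu(y)\mu(y+z)\Big(\tfrac12z^jz^l+z^j\varkappa^l(y+z)\Big)\,dz\,dy. \tag{2}$$
Put $L^0=\sum_{j,l}\Theta^{jl}\partial_j\partial_l$, with domain $H^2(\mathbb R^d)$.

**Theorem 1** ([1, Theorem 1.1]). *Problem (1) has a solution, unique up to an additive constant. The matrix $\Theta$ is independent of that constant, symmetric and positive definite. For every $m>0$ the operator $m-L^\varepsilon$ is invertible, and for every $f\in L^2(\mathbb R^d)$,*
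$$\big\|(m-L^\varepsilon)^{-1}f-(m-L^0)^{-1}f\big\|_{L^2(\mathbb R^d)}\to0\qquad(\varepsilon\to0).$$

The paper [1] also assumes $a\in L^2_{\rm loc}$. We do not need this.

### Earlier work

- **Correctors.** Piatnitski and Zhizhina [1] insert an ansatz with two correctors into the equation. They solve two cell problems by proving compactness of an integral operator and applying the Fredholm alternative. They then estimate three Taylor remainders with oscillating coefficients.
- **Spectral perturbation.** Piatnitski, Sloushch, Suslina and Zhizhina [2] prove an operator-norm estimate of order $\varepsilon$ for self-adjoint operators of this type. They extend the method to non-symmetric operators in [3]. After the Bloch transform, they isolate the bottom of the spectrum and find the asymptotics of the corresponding spectral projection and of the operator on its range. They assume a finite third moment, so their results do not contain Theorem 1.
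- **Compactness methods.** Braides and Piatnitski [4] and Alicandro et al. [5] homogenize convolution energies by $\Gamma$-convergence, which requires a compactness theorem and matching upper and lower bounds. Cherdantsev, Piatnitski and Velčić [6] develop two-scale convergence for high-contrast operators of this type, and also obtain norm-resolvent bounds. These works cover settings not treated here, such as perforated domains and nonlinear energies.

### What is new

The contribution is the proof in Section 2, and specifically the use of the factorization (8). The whole passage to the limit on the cell reduces to
$$\frac{e^{i\varepsilon\xi\cdot z}-1}{\varepsilon}\to i\xi\cdot z\quad\text{in }L^2(a(z)\,dz).$$
The proof has no second corrector, no Taylor remainder estimates, no compactness argument and no spectral perturbation theory. It uses only elementary Fourier analysis and Hilbert space geometry, and no result from the papers above.

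Section 3 is not needed for Theorem 1. It shows that the same lemma gives an operator-norm estimate under the second moment condition alone, as well as the remaining results of [1].

Several ingredients are borrowed. The use of the Bloch transform in homogenization is classical [7]. Formulas (4) and (5) are essentially in [2, §1]. Splitting the cell space into a degenerate part and its complement underlies the abstract schemes of [8] and [9]. Rescaling one block of an operator to make a singular limit regular is a device known from the nonrelativistic limit of the Dirac operator [10, Ch. 6].

## 2. Proof of Theorem 1

Put $\rho=\mu/\lambda$. Replacing $(\lambda,\mu)$ by $(t\lambda,\mu/t)$, with a constant $t>0$, changes none of $L^\varepsilon$, (1) and (2). We may therefore assume $\int_{\mathbb T}\rho=1$. The letters $c,C$ denote positive constants depending only on $a,\lambda,\mu$, unless stated otherwise.

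### Step 1. The operators on the cell

We use two complex Hilbert spaces, with inner products linear in the first argument:
$$H=L^2(\mathbb T,\rho\,dy),\qquad K=L^2(\mathbb T\times\mathbb R^d,\sigma),\qquad d\sigma=\tfrac12a(z)\mu(y)\mu(y+z)\,dy\,dz .$$
Let $Pw=\langle w,1\rangle$ be the orthogonal projection of $H$ onto the constants, and let $Q=I-P$. For $k\in\mathbb R^d$ define a bounded operator $D_k:H\to K$ by
$$D_kw(y,z)=e^{ik\cdot z}w(y+z)-w(y).$$
Since $|e^{ik\cdot z}-e^{ik'\cdot z}|\le|k-k'||z|$ and $a$ has a second moment,
$$\|D_k-D_{k'}\|\le C|k-k'|. \tag{3}$$

The *flip* $(y,z)\mapsto(y+z,-z)$ preserves $\sigma$ and turns $e^{-ik\cdot z}D_kw$ into $-D_kw$. Hence
$$\langle D_kw,D_k\varphi\rangle=-2\int D_kw(y,z)\,\overline{\varphi(y)}\,d\sigma .$$
Since $\mu=\rho\lambda$, this says that $A_k:=D_k^*D_k\ge0$ is given by
$$A_kw(y)=\lambda(y)\int a(z)\mu(y+z)\big(w(y)-e^{ik\cdot z}w(y+z)\big)\,dz. \tag{4}$$

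Write $w=\sum_{n\in\mathbb Z^d}\hat w_ne^{2\pi in\cdot y}$. The lower bound on $\mu$ and Parseval's identity give
$$\|D_kw\|^2\ge c\sum_ns(k+2\pi n)|\hat w_n|^2,\qquad s(\eta)=\int a(z)\big(1-\cos(\eta\cdot z)\big)\,dz. \tag{5}$$
For $\eta\ne0$ we have $s(\eta)>0$, because $1-\cos(\eta\cdot z)>0$ for a.e. $z$. By the Riemann–Lebesgue lemma, $s(\eta)\to\int a>0$ as $|\eta|\to\infty$. So $\inf_{n\neq0}s(2\pi n)>0$, and
$$\|Qw\|\le\|w-\hat w_0\|\le C\|D_0w\|. \tag{6}$$

### Step 2. The matrix $\Theta$

By (6), the range $D_0H$ is closed and the kernel of $D_0$ consists of the constants. Project the coordinate function $z^j\in K$ onto $D_0H$. This gives a function $\varkappa^j\in H$, unique up to a constant, such that
$$F^j:=z^j+D_0\varkappa^j\ \perp\ D_0H .$$
We may take $\varkappa^j$ real. Any function $F^j$ of the form $z^j+D_0\varkappa^j$ is odd under the flip, so $\langle F^j,D_0\varphi\rangle=-2\int F^j\,\overline{\varphi(y)}\,d\sigma$. The orthogonality condition is therefore exactly (1).

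Using orthogonality and then the flip, we get
$$\langle F^j,F^l\rangle=\langle z^j,F^l\rangle=\int\big(z^jz^l+2z^j\varkappa^l(y+z)\big)\,d\sigma=\Theta^{jl}. \tag{7}$$
So $\Theta$ is symmetric and independent of the constant in $\varkappa$. Since $\int_{\mathbb T}F(y,z)\,dy=z$, the Cauchy–Schwarz inequality in $y$ gives
$$\Theta\xi\cdot\xi=\|\xi\cdot F\|^2\ge c\int a(z)(\xi\cdot z)^2\,dz>0\qquad(\xi\ne0).$$

### Step 3. The change of unknown

**Lemma.** *For every $m>0$ and $\xi\in\mathbb R^d$, as $\varepsilon\to0$,*
$$R_\varepsilon(\xi):=(m+\varepsilon^{-2}A_{\varepsilon\xi})^{-1}\longrightarrow(m+\Theta\xi\cdot\xi)^{-1}P$$
*in the operator norm on $H$.*

*Proof.* Put $J_\varepsilon=P+\varepsilon Q$, which is invertible, and $M_\varepsilon=J_\varepsilon(m+\varepsilon^{-2}A_{\varepsilon\xi})J_\varepsilon$. Then
$$R_\varepsilon(\xi)=J_\varepsilon M_\varepsilon^{-1}J_\varepsilon,\qquad M_\varepsilon=mJ_\varepsilon^2+G_\varepsilon^*G_\varepsilon, \tag{8}$$
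where
$$G_\varepsilon w=\varepsilon^{-1}D_{\varepsilon\xi}J_\varepsilon w=\frac{e^{i\varepsilon\xi\cdot z}-1}{\varepsilon}\,Pw+D_{\varepsilon\xi}Qw .$$
The fraction is bounded by $|\xi||z|$, so it converges to $i\xi\cdot z$ in $K$ by dominated convergence. Together with (3), this shows that in operator norm
$$G_\varepsilon\to G_0,\qquad M_\varepsilon\to M_0:=mP+G_0^*G_0,\qquad\text{where }G_0w=i(\xi\cdot z)Pw+D_0w .$$

The self-adjoint operator $M_0$ is invertible. Indeed, $\langle M_0w,w\rangle=m|Pw|^2+\|G_0w\|^2$, while (6) gives
$$\|w\|\le|Pw|+C\|D_0w\|\le(1+C|\xi|)\,|Pw|+C\|G_0w\| .$$
Inversion is norm-continuous and $J_\varepsilon\to P$. Hence $R_\varepsilon(\xi)\to PM_0^{-1}P$.

To compute this limit, take $v=1+iQ(\xi\cdot\varkappa)$. Then $Pv=1$ and $G_0v=i\xi\cdot F\perp D_0H$. By (7), for every $w\in H$,
$$\langle M_0v,w\rangle=\big(m+\langle\xi\cdot F,\xi\cdot z\rangle\big)\overline{Pw}=(m+\Theta\xi\cdot\xi)\langle1,w\rangle .$$
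So $M_0^{-1}1=(m+\Theta\xi\cdot\xi)^{-1}v$, and therefore $PM_0^{-1}P=(m+\Theta\xi\cdot\xi)^{-1}P$. ∎

### Step 4. Return to $\mathbb R^d$

Let $B_\varepsilon=[-\pi/\varepsilon,\pi/\varepsilon)^d$ and $\rho_\varepsilon(x)=\rho(x/\varepsilon)$. Write $\hat u$ for the unitary Fourier transform. The Bloch transform of $u\in L^1\cap L^2(\mathbb R^d)$ is
$$Uu(\xi,y)=\frac{\varepsilon^d}{(2\pi)^{d/2}}\sum_{x\in\varepsilon(y+\mathbb Z^d)}e^{-i\xi\cdot x}u(x),\qquad\xi\in B_\varepsilon,\ y\in\mathbb T .$$
We need three standard properties.

**(a)** Parseval's identity in $\xi$ gives $\int_{B_\varepsilon}|Uu(\xi,y)|^2d\xi=\varepsilon^d\sum_n|u(\varepsilon(y+n))|^2$. Integrating against $\rho(y)\,dy$ shows that $U$ extends to an isometry from $L^2(\rho_\varepsilon dx)$ into $L^2(B_\varepsilon;H)$.

**(b)** Termwise integration shows that the $n$-th Fourier coefficient of $Uu(\xi,\cdot)$ is $\hat u(\xi+2\pi n/\varepsilon)$. The cubes $B_\varepsilon+2\pi n/\varepsilon$ tile $\mathbb R^d$, so $U$ is onto. If $\hat u$ vanishes outside $B_\varepsilon$, then $Uu(\xi,y)=\hat u(\xi)$.

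**(c)** For a bounded periodic function $g$, the transform of $g(x/\varepsilon)u(x+\varepsilon z)$ is $g(y)e^{i\varepsilon\xi\cdot z}Uu(\xi,y+z)$. By (4) and Fubini's theorem,
$$(UL^\varepsilon u)(\xi,\cdot)=-\varepsilon^{-2}A_{\varepsilon\xi}\,Uu(\xi,\cdot).$$

Thus $m-L^\varepsilon$ is invertible, and $U$ turns its inverse into multiplication by $R_\varepsilon(\xi)$, which has norm at most $1/m$. Since $c\le\rho_\varepsilon\le C$, the operators $(m-L^\varepsilon)^{-1}$ are bounded on $L^2(\mathbb R^d)$ uniformly in $\varepsilon$. It therefore suffices to prove convergence for a dense set of $f$.

Let $\hat f$ have compact support. The Fourier transform of $(m-L^0)^{-1}f$ is $(m+\Theta\xi\cdot\xi)^{-1}\hat f$. Once $B_\varepsilon$ contains the support of $\hat f$, properties (a)–(c) give
$$\big\|(m-L^\varepsilon)^{-1}f-(m-L^0)^{-1}f\big\|^2_{L^2(\rho_\varepsilon dx)}=\int|\hat f(\xi)|^2\,\Big\|R_\varepsilon(\xi)1-\frac1{m+\Theta\xi\cdot\xi}\Big\|_H^2\,d\xi .$$
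The integrand is at most $4m^{-2}|\hat f|^2$, and it tends to zero pointwise by the Lemma. Dominated convergence completes the proof of Theorem 1. ∎

## 3. Two complements

We keep the normalization $\int_{\mathbb T}\rho=1$.

### 3.1. An operator-norm estimate

Put
$$\omega(\varepsilon)=\varepsilon+\int a(z)|z|^2\min(1,\varepsilon^2|z|^2)\,dz .$$
Then $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. If $a$ has a finite moment of order $2+\delta$ with $0<\delta\le1$, then $\omega(\varepsilon)=O(\varepsilon^\delta)$.

**Theorem 2.** *For each $m>0$ there is a constant $C_m$ such that, for $0<\varepsilon\le1$,*
$$\big\|(m-L^\varepsilon)^{-1}-(m-L^0)^{-1}\rho_\varepsilon\big\|_{L^2\to L^2}\le C_m\,\omega(\varepsilon).$$

For a finite third moment, estimates of this form are due to [2, 3]. See [6] for the high-contrast setting.

*Proof.* The function $s$ is continuous, and $s(\eta)=\frac12\int a(z)(\eta\cdot z)^2dz+o(|\eta|^2)$ near $0$. With the properties of $s$ from Step 1, this gives $s(\eta)\ge c\min(1,|\eta|^2)$. So (5) implies
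$$\|D_kw\|^2\ge c\big(|k|^2\|w\|^2+\|Qw\|^2\big),\qquad k\in[-\pi,\pi]^d. \tag{9}$$
For $\xi\in B_\varepsilon$ let $E(\varepsilon,\xi,m)=\|R_\varepsilon(\xi)-(m+\Theta\xi\cdot\xi)^{-1}P\|$.

*The normalized case.* We first show that $E\le C\omega(\varepsilon)$ for all $\varepsilon>0$ when $m+|\xi|^2=1$. By (9) and the positivity of $\Theta$ we have $E\le C$, so we may assume $\varepsilon\le1$. Applying (9) to $J_\varepsilon w$ gives $M_\varepsilon\ge c$. Letting $\varepsilon\to0$ gives $M_0\ge c$.

With $k=\varepsilon\xi$ we have
$$M_\varepsilon=mJ_\varepsilon^2+QA_kQ+\varepsilon^{-1}(QA_kP+PA_kQ)+\varepsilon^{-2}PA_kP .$$
We compare each term with its limit as $\varepsilon\to0$.

- The first two terms are within $C\varepsilon$ of their limits, by (3).
- So is the third, by (4) with $w=1$, the bound $|e^{it}-1-it|\le t^2/2$, and taking adjoints.
- The last term equals $\varepsilon^{-2}\int(2-2\cos(k\cdot z))\,d\sigma$ times $P$. It is within $C\omega(\varepsilon)$ of its limit, because $|2-2\cos t-t^2|\le t^2\min(1,t^2)$.

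Hence $\|M_\varepsilon^{-1}-M_0^{-1}\|\le c^{-2}\|M_\varepsilon-M_0\|\le C\omega(\varepsilon)$. Now (8) gives $E\le C\omega(\varepsilon)$.

*The general case.* Put $t=(m+|\xi|^2)^{1/2}$. By homogeneity and the normalized case,
$$E(\varepsilon,\xi,m)=t^{-2}E(t\varepsilon,\xi/t,m/t^2)\le Ct^{-2}\omega(t\varepsilon)\le C\max(1,1/m)\,\omega(\varepsilon).$$
The last step uses $\omega(t\varepsilon)\le\max(1,t^2)\,\omega(\varepsilon)$.

By (b) and (c), $PUf(\xi,\cdot)=\widehat{\rho_\varepsilon f}(\xi)$. So multiplication by $(m+\Theta\xi\cdot\xi)^{-1}P$ corresponds under $U$ to $\Pi_\varepsilon(m-L^0)^{-1}\rho_\varepsilon$, where $\Pi_\varepsilon$ is the Fourier cutoff to $B_\varepsilon$. Finally, $\|(I-\Pi_\varepsilon)(m-L^0)^{-1}\|\le C\varepsilon^2$. ∎

**Remark.** The proofs of Theorems 1 and 2 also apply when $\lambda(y)\mu(y+z)$ is replaced by $b(y,y+z)/\rho(y)$. Here $b$ is symmetric, periodic in each variable, and bounded between positive constants. One takes $d\sigma=\frac12a(z)b(y,y+z)\,dy\,dz$ and defines $\Theta$ by (7). With $\rho=1$ and a finite third moment, Theorem 2 then gives the main estimate of [2].

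### 3.2. Uniform convergence and the invariance principle

**Theorem 3.** *If $\lambda$ and $\mu$ are continuous, then $(m-L^\varepsilon)^{-1}f\to(m-L^0)^{-1}f$ uniformly, for every $f\in C_0(\mathbb R^d)$ and $m>0$.*

This is proved in [1] under additional continuity and pointwise decay assumptions on $a$.

*Proof.* By dominated convergence, $L^\varepsilon$ preserves $C_0$ and the space of bounded continuous functions. For large $\gamma$ we can write $L^\varepsilon=\gamma(S-I)$, where $S$ is a Markov kernel. So
$$(m-L^\varepsilon)^{-1}=\sum_{n\ge0}\gamma^n(m+\gamma)^{-n-1}S^n$$
is a positive kernel of mass $1/m$. It commutes with translations by $\varepsilon\mathbb Z^d$. It therefore maps $e^{i\xi\cdot x}$ to $e^{i\xi\cdot x}w(x/\varepsilon)$, where $w$ is continuous and periodic and $|w|\le1/m$. By (4), $w=R_\varepsilon(\xi)1$.

Fix $\xi$ and put $h_{\varepsilon,\xi}=w-(m+\Theta\xi\cdot\xi)^{-1}$. Then $|h_{\varepsilon,\xi}|\le2/m$, and $h_{\varepsilon,\xi}\to0$ in $H$ by the Lemma. Moreover,
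$$A_0h_{\varepsilon,\xi}=(A_0-A_{\varepsilon\xi})w+\varepsilon^2(1-mw)=O(\varepsilon)$$
uniformly on $\mathbb T$. By (4),
$$|h_{\varepsilon,\xi}(y)|\le O(\varepsilon)+C\int a(z)\,|h_{\varepsilon,\xi}(y+z)|\,dz .$$
Given $\delta>0$, split $a$ into a bounded compactly supported part and a part of $L^1$ norm at most $\delta$. The integral is then at most $C_\delta\|h_{\varepsilon,\xi}\|_H+2\delta/m$. Hence $\|h_{\varepsilon,\xi}\|_\infty\to0$.

For a Schwartz function $f$, Fourier inversion, Fubini's theorem and dominated convergence give
$$\big\|(m-L^\varepsilon)^{-1}f-(m-L^0)^{-1}f\big\|_\infty\le\int|\hat f(\xi)|\,\|h_{\varepsilon,\xi}\|_\infty\,d\xi\to0 .$$
Both resolvents have norm at most $1/m$ on $C_0$, so the general case follows by density. ∎

The other conclusions of [1] now follow from two general theorems, as they do there.

1. For a uniformly bounded family of strongly continuous semigroups, strong convergence of the resolvents to the resolvent of such a semigroup implies strong convergence of the semigroups, uniformly on bounded time intervals (Trotter–Kato; [11, Ch. 3, Theorem 4.2]). This gives $e^{tL^\varepsilon}\to e^{tL^0}$ in $L^2$, and also in $C_0$ when $\lambda$ and $\mu$ are continuous.
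2. If Feller semigroups on $C_0(\mathbb R^d)$ converge strongly to a Feller semigroup, then the associated processes with a common initial law converge in distribution in $D_{\mathbb R^d}[0,\infty)$ [12, Ch. 4, Theorem 2.5]. This gives the invariance principle.
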